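\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\CC}{{\mathfrak{C}}}
\newcommand{\D}{{\mathfrak{D}}}
\newcommand{\E}{{\mathfrak{E}}}
\newcommand{\X}{{\mathfrak{X}}}
\newcommand{\Y}{{\mathfrak{Y}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\Ns}{{\mathsf{N}}}
\newcommand{\Ks}{{\mathsf{K}}}
\newcommand{\Cs}{{\mathsf{C}}}
\newcommand{\Hilbert}{{\mathscr{H}}}
\newcommand{\StateSpace}{{\mathscr{S}}}
\newcommand{\propinquity}{{\mathsf{\Lambda}}}
\newcommand{\dpropinquity}{{\mathsf{\Lambda}^\ast}}
\newcommand{\Kantorovich}[1]{{\mathsf{mk}_{#1}}}
\newcommand{\Haus}[1]{{\mathsf{Haus}_{#1}}}
\newcommand{\sa}[1]{{\mathfrak{sa}({#1})}}
\newcommand{\ball}[1]{{\mathfrak{Lip}_1({#1})}}
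\newcommand{\LCQMS}{{\mathcal{L}^\ast}}
\newcommand{\qcms}{quantum compact metric space}
\newcommand{\Lqcms}{Leibniz quantum compact metric space}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\topsp}{top}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Completeness of the Quantum Propinquity]{Completeness of the Quantum Gromov-Hausdorff Propinquity}
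\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum Gromov-Hausdorff propinquity is a complete metric, bi-Lipschitz equivalent to the dual propinquity, and we determine how many bridges its construction needs. Two bridges recover it up to a factor of four. One bridge recovers its topology but not its uniform structure, even among finite dimensional spaces of bounded diameter. We also show, with no Leibniz hypothesis, that quantum compact metric spaces joined by arbitrarily short bridges are isometrically *-isomorphic, whereas the same statement for treks of two bridges is false.
\end{abstract}

\maketitle

\section{Introduction}

In the noncommutative metric geometry of Connes \cite{Connes89} and Rieffel \cite{Rieffel98,Rieffel99}, a compact metric space is replaced by a unital C*-algebra with a seminorm, the Lip-norm, which plays the part of the Lipschitz constant. Rieffel's quantum Gromov-Hausdorff distance \cite{Rieffel00} makes it possible to approximate one such space by others, but it cannot tell a C*-algebra from its opposite. Kerr and Li built finer distances \cite{Kerr02,Li03,KerrLi09}. Rieffel proposed instead to admit only seminorms satisfying a Leibniz inequality, which led to his proximity \cite{Rieffel10}, a quantity for which the triangle inequality is not known.

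Latr\'emoli\`ere's quantum propinquity $\propinquity$ \cite{L13} is built from \emph{bridges}. A bridge places two C*-algebras in a third one, together with an element, the pivot, which nearly intertwines their Lipschitz balls. One then takes the infimum of the total lengths of all \emph{treks}, that is, of all finite chains of bridges through {\Lqcms s}. The main theorem of \cite{L13} states that $\propinquity$ vanishes only between isometrically *-isomorphic spaces, so that it is a metric. The difficulty of deciding whether this metric is complete led Latr\'emoli\`ere to the dual propinquity $\dpropinquity$ \cite{Ldual,Ltriangle}, where bridges give way to \emph{tunnels}, and which he proved to be complete. Every bridge yields a tunnel, and bridges now serve mostly for that purpose (see for instance \cite{L26}). The two metrics are contrasted in \cite{Ldual} precisely on the point of completeness. To our knowledge, however, it has remained undecided whether $\propinquity$ is complete, and whether $\propinquity$ and $\dpropinquity$ have the same convergent sequences.

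We answer both questions affirmatively. Every tunnel turns out to be a trek of two bridges. This gives an exact formula for $\dpropinquity$ in terms of treks, together with the estimates:
\begin{equation*}
\tfrac{1}{2}\dpropinquity \leq \propinquity \leq 2\dpropinquity\text{.}
\end{equation*}
Thus $\propinquity$ is a \emph{complete} metric (Theorem (\ref{main-thm})), and chains of more than two bridges can be dispensed with at the cost of a factor of four.

One would of course like to dispense with chains altogether. Let $\beta$ be the infimum of the lengths of single bridges between two spaces. The strongest natural statement would be that $\beta$ is equivalent to $\propinquity$, and most of this paper is devoted to it. It is true for the topology: every convergent sequence converges along single bridges, whose pivots may be taken to be positive contractions of finite rank (Theorem (\ref{single-thm})). In particular, Rieffel's proximity has the same convergent sequences as the two propinquities. It is false for the uniform structure: for every $\varepsilon>0$, we construct finite dimensional Leibniz spaces $\A$, $\D$, $\B$ of diameter at most $2$ such that:
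\begin{equation*}
\beta(\A,\D)\leq\varepsilon\text{,}\quad\beta(\D,\B)\leq\varepsilon\quad\text{and}\quad\beta(\A,\B)\geq\tfrac{1}{2}
\end{equation*}
(Theorem (\ref{counter-thm})). A failure of the triangle inequality for $\beta$ was anticipated in \cite{L13,Ltori}. Our example excludes every weakened form of it as well, and shows that the number two above is optimal.

The same threshold governs the role of the Leibniz property in the main theorem of \cite{L13}. For single bridges the hypothesis can be removed: $\beta$ vanishes only between isometrically *-isomorphic spaces, whatever their Lip-norms (Theorem (\ref{zero-thm})). For treks it cannot: if arbitrary intermediate spaces are allowed, then two bridges already reduce the construction to Rieffel's distance, up to a factor of two (Theorem (\ref{collapse-thm})).

Several ingredients come from earlier work. The completeness of $\dpropinquity$ is quoted from \cite{Ldual,Ltriangle}, and the passage from treks to tunnels, hence the inequality $\dpropinquity\leq2\propinquity$, follows \cite[Theorem 6.3]{L13} and \cite{Ltriangle}. Cut-off operators were used as pivots for quantum tori in \cite{Ltori}; ours are quasicentral approximate units in the sense of Arveson \cite{Arveson77}. For pivots equal to the unit, coincidence without the Leibniz property belongs to the work of Li and Kerr--Li on nuclear distances \cite{Li03,KerrLi09}. We leave two points open. The constant $\frac{1}{2}$ in the first display is optimal, but we do not know whether the constant $2$ is. Nor do we decide whether Rieffel's proximity satisfies the triangle inequality.

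We begin by fixing our notation for {\Lqcms s} and tunnels. We then relate tunnels to bridges and treks, and deduce completeness. The next two sections contain the positive and the negative results on single bridges, and the last one treats distance zero.

\section{Leibniz quantum compact metric spaces}

\begin{notation}
The self-adjoint part and the state space of a unital C*-algebra $\A$ are written $\sa{\A}$ and $\StateSpace(\A)$, and $\spec(a)$ is the spectrum of $a$. Scalars are identified with multiples of the unit. We set $a\circ b=\frac{ab+ba}{2}$ and $\{a,b\}=\frac{ab-ba}{2i}$. Hausdorff distances are denoted by $\Haus{}$.
\end{notation}

\begin{definition}
Let $\A$ be a unital C*-algebra and let $\Lip_\A:\sa{\A}\to[0,\infty]$ be a lower semicontinuous seminorm, finite on a dense subspace and vanishing exactly on $\R$. Write $\ball{\A}=\{a\in\sa{\A}:\Lip_\A(a)\leq1\}$. We call $(\A,\Lip_\A)$ a \emph{\qcms} when the metric:
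\begin{equation*}
\Kantorovich{\A}(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:a\in\ball{\A}\}
\end{equation*}
induces the weak* topology on $\StateSpace(\A)$. This space is \emph{Leibniz} when:
\begin{equation*}
\max\{\Lip_\A(a\circ b),\Lip_\A(\{a,b\})\}\leq\|a\|\Lip_\A(b)+\|b\|\Lip_\A(a)
\end{equation*}
for all $a,b$ at which $\Lip_\A$ is finite. The class of {\Lqcms s} is denoted by $\LCQMS$.
\end{definition}

We abbreviate $(\A,\Lip_\A)$ to $\A$, and the diameter of $\A$ means that of $(\StateSpace(\A),\Kantorovich{\A})$. By \cite{Rieffel98,OzawaRieffel05}, the condition on $\Kantorovich{\A}$ holds if and only if $\{a\in\ball{\A}:\varphi(a)=0\}$ is norm compact for one, or equivalently every, state $\varphi$. In particular $\A$ is separable, and bounded subsets of $\ball{\A}$ are relatively compact. An \emph{isometric isomorphism} is a *-isomorphism $h:\A\to\B$ with $\Lip_\B\circ h=\Lip_\A$.

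\begin{definition}
Let $\pi:\D\to\A$ be a unital *-epimorphism between {\qcms s}. Its \emph{gap} is:
\begin{equation*}
\gap(\pi)=\Haus{\Kantorovich{\D}}\left(\StateSpace(\D),\{\psi\circ\pi:\psi\in\StateSpace(\A)\}\right)\text{.}
\end{equation*}
We call $\pi$ a \emph{quantum isometry} when $\Lip_\A$ is the quotient of $\Lip_\D$ by $\pi$.
\end{definition}

By compactness, $\pi$ is a quantum isometry exactly when $\pi(\ball{\D})=\ball{\A}$. The map $\psi\mapsto\psi\circ\pi$ is then an isometry of state spaces.

\begin{lemma}\label{gap-lem}
For any unital *-epimorphism $\pi:\D\to\A$ between {\qcms s}:
\begin{equation*}
\gap(\pi)=\sup\{\max\spec(d)-\max\spec(\pi(d)):d\in\ball{\D}\}\text{.}
\end{equation*}
In particular, $\|d\|\leq\|\pi(d)\|+\gap(\pi)\Lip_\D(d)$ whenever $\Lip_\D(d)<\infty$.
\end{lemma}

\begin{proof}
Fix $\varphi\in\StateSpace(\D)$. The function $(\psi,d)\mapsto\varphi(d)-\psi(\pi(d))$ is affine and continuous in each variable on $\StateSpace(\A)\times\ball{\D}$, and $\StateSpace(\A)$ is compact. By the minimax theorem:
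\begin{equation*}
\min_{\psi\in\StateSpace(\A)}\Kantorovich{\D}(\varphi,\psi\circ\pi)=\sup_{d\in\ball{\D}}\left(\varphi(d)-\max\spec(\pi(d))\right)\text{.}
\end{equation*}
Now take the supremum over $\varphi$. The last assertion follows by considering $d$ and $-d$.
\end{proof}

\begin{definition}[\cite{Ldual,Ltriangle}]
A \emph{tunnel} from $\A\in\LCQMS$ to $\B\in\LCQMS$ is a triple $(\D,\pi,\rho)$, where $\D\in\LCQMS$ and where $\pi:\D\to\A$ and $\rho:\D\to\B$ are quantum isometries. Its \emph{extent} is $\max\{\gap(\pi),\gap(\rho)\}$. The \emph{dual propinquity} $\dpropinquity(\A,\B)$ is the infimum of the extents of all tunnels from $\A$ to $\B$.
\end{definition}

This is the form of the dual propinquity introduced in \cite{Ltriangle}, where it is shown to be equivalent to the original one. Together with \cite[Theorem 6.27]{Ldual}, this gives:

\begin{theorem}[\cite{Ldual,Ltriangle}]\label{dual-thm}
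The dual propinquity $\dpropinquity$ is a complete metric on $\LCQMS$, up to isometric isomorphism.
\end{theorem}

\section{Bridges, Treks and Tunnels}

We recall the definitions of \cite{L13}, except that we keep track of the two ends of a bridge separately.

\begin{definition}
The \emph{$1$-level} $\StateSpace_1(\omega)$ of an element $\omega$ of a unital C*-algebra $\E$ is the set of states of $\E$ which vanish at both $(1-\omega)^\ast(1-\omega)$ and $(1-\omega)(1-\omega)^\ast$. A \emph{bridge} $\gamma$ from $\A$ to $\B$ consists of a unital C*-algebra $\E$, unital *-monomorphisms of $\A$ and $\B$ into $\E$, and a \emph{pivot} $\omega\in\E$ with $\StateSpace_1(\omega)\neq\emptyset$.
\end{definition}

We regard $\A$ and $\B$ as subalgebras of $\E$. The set $\StateSpace_1(\omega)$ is weak* compact, and its members satisfy $\psi(x\omega)=\psi(\omega x)=\psi(x)$ for all $x\in\E$. We shall repeatedly use that, for $a,a'\in\A$, $b,b'\in\B$ and $\psi\in\StateSpace_1(\omega)$:
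\begin{gather}
|\psi(a)-\psi(b)|\leq\|a\omega-\omega b\|\text{,}\label{level-eq}\\
aa'\omega-\omega bb'=a(a'\omega-\omega b')+(a\omega-\omega b)b'\text{.}\label{product-eq}
\end{gather}

\begin{definition}
The \emph{reach} and the two \emph{heights} of a bridge $\gamma$ from a {\qcms} $\A$ to a {\qcms} $\B$ are:
\begin{align*}
\varrho(\gamma)&=\Haus{\E}\left(\ball{\A}\omega,\,\omega\ball{\B}\right)\text{,}\\
\varsigma^-(\gamma)&=\Haus{\Kantorovich{\A}}\left(\StateSpace(\A),\{\psi|_\A:\psi\in\StateSpace_1(\omega)\}\right)\text{,}\\
\varsigma^+(\gamma)&=\Haus{\Kantorovich{\B}}\left(\StateSpace(\B),\{\psi|_\B:\psi\in\StateSpace_1(\omega)\}\right)\text{.}
\end{align*}
Its \emph{length} $\lambda(\gamma)$ is the largest of these three numbers. We let $\beta(\A,\B)$ be the infimum of the lengths of all bridges from $\A$ to $\B$.
\end{definition}

Replacing $\omega$ by $\omega^\ast$ gives a bridge $\gamma^{-1}$ from $\B$ to $\A$, with the same reach and with the heights exchanged.

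\begin{definition}
Let $\mathcal{C}$ be a class of {\qcms s}. A \emph{$\mathcal{C}$-trek} from $\A_1$ to $\A_{n+1}$ is a sequence $\Gamma=(\gamma_1,\ldots,\gamma_n)$, where $\gamma_j$ is a bridge from $\A_j$ to $\A_{j+1}$ and every $\A_j$ is in $\mathcal{C}$. We set:
\begin{equation*}
\lambda(\Gamma)=\sum_{j=1}^n\lambda(\gamma_j)\quad\text{and}\quad\lambda^\pm(\Gamma)=\sum_{j=1}^n\left(\varrho(\gamma_j)+\varsigma^\pm(\gamma_j)\right)\text{.}
\end{equation*}
The infimum of $\lambda(\Gamma)$ over all $\mathcal{C}$-treks from $\A$ to $\B$ is denoted by $\propinquity_{\mathcal{C}}(\A,\B)$. The \emph{quantum propinquity} is $\propinquity=\propinquity_{\LCQMS}$.
\end{definition}

A quotient map does not look like a bridge, since the maps of a bridge must be injective. However, injectivity can be supplied by a direct summand which the pivot ignores.

\begin{lemma}\label{quotient-lem}
Let $\pi:\D\to\A$ be a unital *-epimorphism between {\qcms s}. There is a bridge $\gamma_\pi$ from $\D$ to $\A$, whose pivot is a central projection, such that:
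\begin{equation*}
\varrho(\gamma_\pi)=\Haus{\A}\left(\pi(\ball{\D}),\ball{\A}\right)\text{,}\quad\varsigma^-(\gamma_\pi)=\gap(\pi)\text{,}\quad\varsigma^+(\gamma_\pi)=0\text{.}
\end{equation*}
\end{lemma}

\begin{proof}
Let $\E=\A\oplus(\D\otimes_{\min}\A)$ and $\omega=(1,0)$. Embed $\D$ by $d\mapsto(\pi(d),d\otimes1)$ and $\A$ by $a\mapsto(a,1\otimes a)$. Then $d\omega-\omega a=(\pi(d)-a,0)$, which gives the reach. The $1$-level of $\omega$ consists of the maps $(x,y)\mapsto\psi(x)$ with $\psi\in\StateSpace(\A)$. Such a state restricts to $\psi\circ\pi$ on $\D$ and to $\psi$ on $\A$, which gives the heights.
\end{proof}

In the other direction, we use the construction of \cite[Theorem 6.3]{L13} along a whole trek.

\begin{lemma}\label{trek-lem}
Let $\Gamma=(\gamma_1,\ldots,\gamma_n)$ be a trek through {\qcms s} $\A_1,\ldots,\A_{n+1}$, and let $\varepsilon>0$. Then $\D=\A_1\oplus\cdots\oplus\A_{n+1}$ carries a Lip-norm, which is Leibniz if all the $\A_j$ are, for which the coordinate maps $\pi_j:\D\to\A_j$ are quantum isometries and:
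\begin{equation*}
\gap(\pi_1)\leq\lambda^+(\Gamma)+n\varepsilon\text{,}\qquad\gap(\pi_{n+1})\leq\lambda^-(\Gamma)+n\varepsilon\text{.}
\end{equation*}
\end{lemma}

\begin{proof}
Let $\omega_j$ be the pivot of $\gamma_j$. For $d=(d_1,\ldots,d_{n+1})\in\sa{\D}$, set:
\begin{equation*}
\Lip_\D(d)=\max\left\{\max_{j\leq n+1}\Lip_{\A_j}(d_j),\ \max_{j\leq n}\frac{\|d_j\omega_j-\omega_jd_{j+1}\|}{\varrho(\gamma_j)+\varepsilon}\right\}\text{.}
\end{equation*}
This seminorm is lower semicontinuous and densely defined. By (\ref{product-eq}), it is Leibniz if all the $\Lip_{\A_j}$ are. By (\ref{level-eq}), for $\psi\in\StateSpace_1(\omega_j)$:
\begin{equation}\label{step-eq}
|\psi(d_j)-\psi(d_{j+1})|\leq(\varrho(\gamma_j)+\varepsilon)\Lip_\D(d)\text{.}
\end{equation}
Hence $\Lip_\D$ vanishes only on $\R$. Since each $\A_j$ has finite diameter, (\ref{step-eq}) also shows by induction on $j$ that the set of $d\in\ball{\D}$ with $d_1$ in the kernel of a fixed state is bounded, hence compact. So $\D$ is a {\qcms}.

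By definition of the reach, any element of $\ball{\A_j}$ extends to an element of $\ball{\D}$, one coordinate at a time in each direction. Thus $\pi_j$ is a quantum isometry, and we may view $\StateSpace(\A_j)$ isometrically inside $\StateSpace(\D)$. A state of $\A_{j+1}$ is within $\varsigma^+(\gamma_j)$ of the restriction of some $\psi\in\StateSpace_1(\omega_j)$, and by (\ref{step-eq}) this restriction is within $\varrho(\gamma_j)+\varepsilon$ of $\psi|_{\A_j}$. So every state of every $\A_j$ is within $\lambda^+(\Gamma)+n\varepsilon$ of $\StateSpace(\A_1)$. The same holds for their convex combinations, which exhaust $\StateSpace(\D)$. The other estimate is symmetric.
\end{proof}

\section{The Quantum Propinquity is Complete}

\begin{theorem}\label{main-thm}
For all $\A,\B\in\LCQMS$ we have:
\begin{equation}\label{exact-eq}
\dpropinquity(\A,\B)=\inf_\Gamma\max\{\lambda^+(\Gamma),\lambda^-(\Gamma)\}\text{,}
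\end{equation}
where $\Gamma$ ranges over the $\LCQMS$-treks from $\A$ to $\B$. If $\propinquity_2(\A,\B)$ is the infimum of $\lambda(\Gamma)$ over those treks which consist of two bridges, then:
\begin{equation}\label{equivalence-eq}
\tfrac{1}{2}\dpropinquity(\A,\B)\leq\propinquity(\A,\B)\leq\propinquity_2(\A,\B)\leq2\dpropinquity(\A,\B)\text{.}
\end{equation}
The quantum propinquity is a complete metric on $\LCQMS$, up to isometric isomorphism.
\end{theorem}

\begin{proof}
By Lemma (\ref{trek-lem}), every $\LCQMS$-trek $\Gamma$ from $\A$ to $\B$ satisfies:
\begin{equation*}
\dpropinquity(\A,\B)\leq\max\{\lambda^+(\Gamma),\lambda^-(\Gamma)\}\leq2\lambda(\Gamma)\text{.}
\end{equation*}
Conversely, let $(\D,\pi,\rho)$ be a tunnel from $\A$ to $\B$. By Lemma (\ref{quotient-lem}), $\Gamma=(\gamma_\pi^{-1},\gamma_\rho)$ is an $\LCQMS$-trek from $\A$ to $\B$ whose two bridges have reach zero, and:
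\begin{equation*}
\lambda^+(\Gamma)=\gap(\pi)\text{,}\quad\lambda^-(\Gamma)=\gap(\rho)\text{,}\quad\lambda(\Gamma)=\gap(\pi)+\gap(\rho)\text{.}
\end{equation*}
This proves (\ref{exact-eq}) and (\ref{equivalence-eq}). The function $\propinquity$ is symmetric and satisfies the triangle inequality by construction. By (\ref{equivalence-eq}), it has the same zeros, Cauchy sequences and limits as $\dpropinquity$, so Theorem (\ref{dual-thm}) concludes the proof.
\end{proof}

\begin{example}
The constant $\frac{1}{2}$ in (\ref{equivalence-eq}) is optimal. Let $\A=C([-1,1])$ with the Lipschitz seminorm, and let $\B=\C$. In any tunnel, the two evaluations at $\pm1$ are at distance $2$ from each other and within the extent of the only state of $\B$. So $\dpropinquity(\A,\B)\geq1$. On the other hand, embed $\A$ in $C([-1,1])\oplus C([-\frac{1}{2},\frac{1}{2}])$ by the identity and by restriction, and take the pivot $(0,1)$. This bridge has reach $\frac{1}{2}$ and heights $\frac{1}{2}$ and $0$. Therefore $\propinquity(\A,\B)=\frac{1}{2}$ and $\dpropinquity(\A,\B)=1$.
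\end{example}

\section{Convergence Along Single Bridges}

The trek built in Theorem (\ref{main-thm}) passes through the algebra of the tunnel. Near a fixed space, this intermediate step can be avoided.

\begin{theorem}\label{single-thm}
Let $(\A_n)_{n\in\N}$ and $(\B_n)_{n\in\N}$ be sequences in $\LCQMS$ which converge for $\propinquity$ to the same space $\CC\in\LCQMS$. Then there are bridges $\gamma_n$ from $\A_n$ to $\B_n$ with $\lim_{n\to\infty}\lambda(\gamma_n)=0$. The C*-algebra of $\gamma_n$ can be taken to be that of all bounded operators on a separable Hilbert space, and its pivot to be a positive contraction of finite rank.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. By a diagonal argument, it suffices to find bridges of this form with $\limsup\lambda(\gamma_n)\leq2\varepsilon$. By compactness, choose $c_1,\ldots,c_m\in\ball{\CC}$ such that every element of $\ball{\CC}$ is within $\varepsilon$ of some $c_i+t$ with $t\in\R$, and choose an $\varepsilon$-dense family $\varphi_1,\ldots,\varphi_k$ in $\StateSpace(\CC)$. If $w$ is a word in $m$ letters, then $|w|$ is its length and $w(c)$ is its value at $c=(c_1,\ldots,c_m)$.

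\emph{We first transfer these finite data to $\A_n$.}

\begin{claim}\label{data-claim}
There are uniformly bounded tuples $a_n=(a_{n,1},\ldots,a_{n,m})$ in $\ball{\A_n}$, states $\varphi_{n,1},\ldots,\varphi_{n,k}$ of $\A_n$ and numbers $\varepsilon_n\to\varepsilon$ such that:
\begin{enumerate}
\item every element of $\ball{\A_n}$ is within $\varepsilon_n$ of some $a_{n,i}+t$ with $t\in\R$,
\item the states $\varphi_{n,j}$ are $\varepsilon_n$-dense in $\StateSpace(\A_n)$,
\item $\lim_{n\to\infty}\varphi_{n,j}(w(a_n))=\varphi_j(w(c))$ for every $j$ and every word $w$.
\end{enumerate}
\end{claim}

By (\ref{equivalence-eq}), there are tunnels $(\D_n,\pi_n,\rho_n)$ from $\CC$ to $\A_n$ with extents $\chi_n\to0$. Let $\varepsilon_n=\varepsilon+2\chi_n$. Lift $c_i$ to $d_{n,i}\in\ball{\D_n}$ and put $a_{n,i}=\rho_n(d_{n,i})$. By Lemma (\ref{gap-lem}), $\|d_{n,i}\|\leq\|c_i\|+\chi_n$. Choose $\varphi_{n,j}$ with $\Kantorovich{\D_n}(\varphi_{n,j}\circ\rho_n,\varphi_j\circ\pi_n)\leq\chi_n$.

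Given $a\in\ball{\A_n}$, lift it to $d\in\ball{\D_n}$ and pick $i,t$ with $\|\pi_n(d)-c_i-t\|\leq\varepsilon$. Lemma (\ref{gap-lem}) gives $\|d-d_{n,i}-t\|\leq\varepsilon_n$, whence (1). A state of $\A_n$ is within $\chi_n$ of a state of $\CC$, hence within $\chi_n+\varepsilon+\chi_n$ of some $\varphi_{n,j}$, whence (2). Last, $xy=x\circ y+i\{x,y\}$ for self-adjoint $x,y$. So the Leibniz property shows, by induction on $|w|$, that the real and imaginary parts of $w(d_{n,1},\ldots,d_{n,m})$ have Lip-norms bounded independently of $n$. Thus the two quantities in (3) differ by $O(\chi_n)$.

\medskip
\emph{We now build a cut-off operator for the limit space.} Let $\Hilbert$ be the direct sum of the GNS spaces of the $\varphi_j$, and let $\xi_1,\ldots,\xi_k\in\Hilbert$ be the cyclic vectors, which are orthonormal. For $l\geq0$, let $V_l$ be the span of the vectors $w(c)\xi_j$ with $|w|\leq l$, and let $P_l$ be the projection onto $V_l$. Set $P_{-1}=0$. Fix an integer $N\geq1$ with $2\max_i\|c_i\|\leq N\varepsilon$, and set:
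\begin{equation*}
e=\frac{1}{N}\sum_{l=0}^{N-1}P_l\text{.}
\end{equation*}
This is a positive contraction with range in $V_{N-1}$, and it fixes every $\xi_j$.

\begin{claim}\label{cutoff-claim}
For all $i$, we have $\|c_ie-ec_i\|\leq\varepsilon$.
\end{claim}

Since $c_iV_l\subseteq V_{l+1}$, we have $c_iP_l-P_lc_i=T_l-T_l^\ast$, where:
\begin{equation*}
T_l=(1-P_l)c_iP_l=(P_{l+1}-P_l)c_i(P_l-P_{l-1})\text{.}
\end{equation*}
The operators $T_l$ have pairwise orthogonal supports and pairwise orthogonal ranges. So $\|\sum_{l<N}T_l\|\leq\|c_i\|$, and the claim follows.

\medskip
\emph{We then move this operator to a representation of $\A_n$.} Let $\Hilbert_n$ be the direct sum of the GNS spaces of the $\varphi_{n,j}$, with cyclic vectors $\xi_{n,j}$, and of a faithful unital representation of $\A_n$ on a separable infinite dimensional space.

\begin{claim}\label{isometry-claim}
For $n$ large, there are isometries $W_n:V_N\to\Hilbert_n$ such that $W_n\xi_j=\xi_{n,j}$ for all $j$, and $\lim_{n\to\infty}\|a_{n,i}W_ne-W_nc_ie\|=0$ for all $i$.
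\end{claim}

By (3) of Claim (\ref{data-claim}), the Gram matrix of the vectors $w(a_n)\xi_{n,j}$, for $|w|\leq N$ and $j\leq k$, converges to that of the vectors $w(c)\xi_j$. Extract from the latter family a basis of $V_N$ beginning with $\xi_1,\ldots,\xi_k$. For $n$ large, the corresponding vectors of $\Hilbert_n$ are linearly independent. Apply the Gram-Schmidt process to both lists, and let $W_n$ send the first orthonormal list to the second. Then $W_n\xi_j=\xi_{n,j}$, and the convergence of the Gram matrices gives:
\begin{equation*}
\lim_{n\to\infty}\|W_nw(c)\xi_j-w(a_n)\xi_{n,j}\|=0\qquad(|w|\leq N,\ j\leq k)\text{.}
\end{equation*}
Hence $\|(a_{n,i}W_n-W_nc_i)w(c)\xi_j\|\to0$ when $|w|\leq N-1$. These vectors span the finite dimensional space $V_{N-1}$, which proves the claim.

\medskip
\emph{We can now assemble the bridge.} Apply Claims (\ref{data-claim}) and (\ref{isometry-claim}) to $(\B_n)_{n\in\N}$ as well, with the same $c_i$, $\varphi_j$ and $e$. We obtain elements $b_{n,i}$ and isometries $W_n':V_N\to\Hilbert_n'$, and we may use the same $\varepsilon_n$ for both sequences. Since $V_N$ is finite dimensional, we can identify $\Hilbert_n'$ with $\Hilbert_n$ by a unitary so that $W_n'=W_n$. Extend $W_n$ by zero on $V_N^\perp$, and let $\gamma_n$ be the bridge given by the two representations on $\Hilbert_n$ and the pivot $\omega_n=W_neW_n^\ast$.

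This pivot fixes each $\xi_{n,j}$, so the associated vector states lie in $\StateSpace_1(\omega_n)$. By (2) of Claim (\ref{data-claim}), both heights of $\gamma_n$ are at most $\varepsilon_n$. By Claim (\ref{isometry-claim}), and by its adjoint form for $b_{n,i}$:
\begin{equation*}
\lim_{n\to\infty}\left\|a_{n,i}\omega_n-\omega_nb_{n,i}-W_n(c_ie-ec_i)W_n^\ast\right\|=0\text{.}
\end{equation*}
If $a\in\ball{\A_n}$ is within $\varepsilon_n$ of $a_{n,i}+t$, then $b=b_{n,i}+t\in\ball{\B_n}$ therefore satisfies $\|a\omega_n-\omega_nb\|\leq\varepsilon_n+\varepsilon+o(1)$, by Claim (\ref{cutoff-claim}). The same holds with $\A_n$ and $\B_n$ exchanged. So $\limsup\lambda(\gamma_n)\leq2\varepsilon$.
\end{proof}

For $\A,\B\in\LCQMS$, let $\prox(\A,\B)$ be the infimum of the Hausdorff distances between $\StateSpace(\A)$ and $\StateSpace(\B)$ in $\StateSpace(\A\oplus\B)$, over all Leibniz Lip-norms on $\A\oplus\B$ for which both coordinate maps are quantum isometries. This is Rieffel's proximity, formulated in $\LCQMS$.

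\begin{corollary}\label{topology-cor}
\leavevmode
\begin{enumerate}
\item For $\A_n,\A\in\LCQMS$, if one of $\propinquity(\A_n,\A)$, $\dpropinquity(\A_n,\A)$, $\beta(\A_n,\A)$ and $\prox(\A_n,\A)$ tends to zero, then they all do.
\item Let $\mathcal{K}\subseteq\LCQMS$ be totally bounded for $\propinquity$, and let $\varepsilon>0$. There is $\delta>0$ such that $\beta(\A,\B)<\varepsilon$ whenever $\A\in\mathcal{K}$, $\B\in\LCQMS$ and $\propinquity(\A,\B)<\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By convexity, the Hausdorff distance in the definition of $\prox$ is the extent of the corresponding tunnel. With Lemma (\ref{trek-lem}) for $n=1$, this gives $\frac{1}{2}\propinquity\leq\dpropinquity\leq\prox\leq2\beta$. So (1) follows from Theorem (\ref{single-thm}). If (2) failed, we would find $\A_n\in\mathcal{K}$ and $\B_n\in\LCQMS$ with $\propinquity(\A_n,\B_n)\to0$ and $\beta(\A_n,\B_n)\geq\varepsilon$. By completeness, a subsequence of $(\A_n)_{n\in\N}$ converges, contradicting Theorem (\ref{single-thm}).
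\end{proof}

\begin{remark}
Rieffel's original proximity \cite{Rieffel10} requires strong Leibniz seminorms. The Lip-norm attached to one bridge is strong Leibniz when those at its ends are \cite[Remark 6.5]{L13}, so (1) also holds for that version, on the spaces where it is defined.
\end{remark}

\section{Single Bridges and the Triangle Inequality}

We now show that total boundedness cannot be dropped from Corollary (\ref{topology-cor}). Our example compares an orthonormal basis with an almost orthonormal family of the same size in a space of much smaller dimension. An element of a Lipschitz ball will involve few vectors of the family, and so will not detect the difference, while a pivot has to deal with all of them at once. The delicate point is to obtain the Leibniz inequality exactly. We achieve this by absorbing the error of one seminorm in the slack of another.

\begin{notation}
For a self-adjoint element $x$ of a unital C*-algebra, we let $\Ns(x)=\min_{t\in\R}\|x-t\|$, which is half the diameter of $\spec(x)$.
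\end{notation}

\begin{lemma}\label{centered-lem}
Let $\E$ be a unital C*-algebra and let $\Lip$ be a finite seminorm on $\sa{\E}$ vanishing on $\R$. Suppose that $\Lip(x\circ y)$ and $\Lip(\{x,y\})$ are at most $\Lip(x)+\Lip(y)$ whenever $\|x\|=\Ns(x)=\|y\|=\Ns(y)=1$. Then $\Lip$ satisfies the Leibniz inequalities.
\end{lemma}

\begin{proof}
Write $x=s+x_1$ and $y=t+y_1$, where $s$ and $t$ are the midpoints of the convex hulls of the spectra. Then $\|x_1\|=\Ns(x_1)$ and $\|x\|=|s|+\|x_1\|$, and likewise for $y$. By homogeneity, the Leibniz inequalities hold for $x_1,y_1$. They follow for $x,y$, because $x\circ y=st+sy_1+tx_1+x_1\circ y_1$ and $\{x,y\}=\{x_1,y_1\}$.
\end{proof}

\begin{lemma}\label{slack-lem}
For every $\kappa>0$ there is $\eta(\kappa)>0$ with the following property. Let $\E$ be a unital C*-algebra with a character $\theta$, let $\mathscr{F}$ be a nonempty set of positive functionals on $\E$ of norm at most $1$, and define a seminorm on $\E$ by:
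\begin{equation*}
\Ks(z)=\sup_{\mu\in\mathscr{F}}\mu\left((z-\theta(z))^\ast(z-\theta(z))\right)^{1/2}\text{.}
\end{equation*}
Then $\Ks(xy)\leq\Ks(x)+\Ks(y)$ for all self-adjoint contractions $x,y\in\E$. If moreover $\Ks(x)\geq\kappa$ and $\Ks(y)\geq\kappa$, then $\Ks(xy)\leq\Ks(x)+\Ks(y)-\eta(\kappa)$.
\end{lemma}

\begin{proof}
Let $x,y$ be self-adjoint contractions on a Hilbert space, let $\xi$ be a vector, and let $s,t\in[-1,1]$. With $u=(x-s)\xi$ and $v=(y-t)\xi$, we have:
\begin{equation}\label{slack-eq}
\|(xy-st)\xi\|=\|xv+tu\|\leq\|u\|+\|v\|\text{.}
\end{equation}
Taking $s=\theta(x)$, $t=\theta(y)$ and the GNS vector of $\mu\in\mathscr{F}$ gives the first assertion.

We claim that (\ref{slack-eq}) is strict when $u$ and $v$ are nonzero. Otherwise $|t|=1$, $\|xv\|=\|v\|$, and $xv=\alpha tu$ for some $\alpha>0$. Changing the signs of $y$ and $t$, we may assume that $t=1$. From $\|xv\|=\|v\|$ we get $x^2v=v$, and so $v=\alpha xu$ and $x^2u=u$. The last equation says that the spectral measure of $x$ at $\xi$ is carried by $\{-1,1,s\}$. The function $r\mapsto r(r-s)$ is nonnegative on this set, so $\langle xu,\xi\rangle\geq0$. But $\langle v,\xi\rangle=-\langle(1-y)\xi,\xi\rangle<0$, since $1-y\geq0$ and $v\neq0$. This is a contradiction.

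When $\|\xi\|\leq1$, both sides of (\ref{slack-eq}) are continuous functions of $s$, of $t$, and of the positive functional which $\xi$ defines on the universal unital C*-algebra of two self-adjoint contractions. The triples for which $\|u\|\geq\kappa/2$ and $\|v\|\geq\kappa/2$ form a compact set. On it, the two sides differ by at least some $\eta_0>0$ depending only on $\kappa$. If instead $\|u\|$ or $\|v\|$ is less than $\kappa/2$, while $\Ks(x),\Ks(y)\geq\kappa$, then $\|u\|+\|v\|\leq\Ks(x)+\Ks(y)-\kappa/2$. So $\eta(\kappa)=\min\{\eta_0,\kappa/2\}$ is suitable.
\end{proof}

\begin{theorem}\label{counter-thm}
For every $\varepsilon>0$, there are finite dimensional {\Lqcms s} $\A$, $\D$ and $\B$, of diameter at most $2$, such that:
\begin{equation*}
\beta(\A,\D)\leq\varepsilon\text{,}\quad\beta(\D,\B)\leq\varepsilon\quad\text{and}\quad\beta(\A,\B)\geq\tfrac{1}{2}\text{.}
\end{equation*}
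In particular $\propinquity(\A,\B)\leq2\varepsilon$. So there is no function $f$ with $\lim_{t\to0}f(t)=0$ such that $\beta\leq f(\propinquity)$ on the spaces of diameter at most $2$.
\end{theorem}

\begin{proof}
Let $\delta=\varepsilon/6$. Choose, in this order, positive integers $r$, $R$, $m$, $q$ with:
\begin{equation}\label{constants-eq}
r\geq\frac{16}{\delta}\text{,}\qquad R\geq\max\left\{\frac{1}{\delta},\frac{4}{\delta\,\eta(\delta/4)}\right\}\text{,}\qquad m\geq64R^2\text{,}\qquad q=4m^2\text{.}
\end{equation}
These stay fixed, and we let $p$ be a large prime.

\emph{We start with the algebras.} Let $I$ be the set of the $p^5$ polynomials of degree at most $4$ over $\mathbb{F}_p$. Let $\Hilbert_\A=\ell^2(\mathbb{F}_p^2)$ and, for $i\in I$, let $v_i^\A$ be $p^{-1/2}$ times the indicator of the graph of $i$. These unit vectors, familiar from \cite{DeVore07}, satisfy $|\langle v_i^\A,v_j^\A\rangle|\leq4/p$ for $i\neq j$. Let $\Hilbert_\B=\ell^2(I)$, with canonical basis $(v_i^\B)_{i\in I}$. Set:
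\begin{equation*}
\A=\C\oplus B(\Hilbert_\A)\text{,}\quad\B=\C\oplus B(\Hilbert_\B)\text{,}\quad\D=\C\oplus B(\Hilbert_\A)\oplus B(\Hilbert_\B)\text{.}
\end{equation*}
The letters $\X$ and $\Y$ stand for either of $\A$ and $\B$, and $\pi_\X:\D\to\X$ is the canonical surjection.

For $S\subseteq I$, let $V_S^\X:\ell^2(I)\to\Hilbert_\X$ send $v_i^\B$ to $v_i^\X$ if $i\in S$, and to $0$ otherwise. Let $Q_S^\X$ be the projection onto its range, and let $P_S=Q_S^\B$. We drop the superscripts when they are clear. For $x\in B(\Hilbert_\X)$, write:
\begin{equation*}
x[S]=V_S^\ast xV_S\in B(\ell^2(I))\text{.}
\end{equation*}
Below, $o(1)$ denotes a quantity which tends to zero as $p\to\infty$, uniformly over subsets of $I$ with at most $(r+1)q$ elements and over operators of norm at most $2$. We write $x\approx y$ when $\|x-y\|=o(1)$. For such subsets, almost orthogonality gives:
\begin{equation}\label{frame-eq}
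V_S^\ast V_T\approx P_SP_T\text{,}\qquad V_SV_S^\ast\approx Q_S\text{,}\qquad\|V_S\|\leq1+o(1)\text{.}
\end{equation}

\emph{We now define the Lip-norms.} Call a positive operator $\mu$ on $\Hilbert_\X$ \emph{flat} when $\tr\mu\leq1$ and $\langle\mu v_i^\X,v_i^\X\rangle\leq2/m$ for all $i\in I$. For $x\in B(\Hilbert_\X)$, put:
\begin{equation*}
\Ks_\X(x)=\sup\left\{\tr(\mu x^\ast x)^{1/2}:\mu\text{ is flat}\right\}\text{.}
\end{equation*}
For $(s,x)\in\X$, let $\Ks(s,x)=\Ks_\X(x-s)$. For $d=(s,d_\A,d_\B)\in\D$, let:
\begin{gather*}
\Ks(d)=\max_\X\Ks_\X(d_\X-s)\text{,}\\
\Cs_k(d)=\max_{|S|\leq k}\left\|(d_\A-s)[S]-(d_\B-s)[S]\right\|\text{,}\qquad\Cs(d)=\frac{1}{r}\sum_{l=1}^r\Cs_{lq}(d)\text{.}
\end{gather*}
On self-adjoint elements, define:
\begin{equation*}
\Lip_\X=\Ns+R\Ks\quad\text{and}\quad\Lip_\D=\Ns+R\Ks+\delta^{-1}\Cs\text{.}
\end{equation*}
These seminorms are finite, vanish on $\R$ and dominate $\Ns$. So they are Lip-norms, and the diameters are at most $2$. On each of the three algebras, $\Ks$ has the form considered in Lemma (\ref{slack-lem}). Hence $\Lip_\A$ and $\Lip_\B$ are Leibniz, by Lemmas (\ref{centered-lem}) and (\ref{slack-lem}). All the claims below are asserted for $p$ large enough.

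\begin{claim}\label{tail-claim}
For each $x\in B(\Hilbert_\X)$, there is $T\subseteq I$ with $|T|\leq q/2$ and $\|x(1-Q_T)\|\leq\Ks_\X(x)$. If $x$ is self-adjoint, then also $\|x-Q_TxQ_T\|\leq2\Ks_\X(x)$. Both inequalities persist when $T$ is enlarged.
\end{claim}

For a unit vector $\xi$, let $J(\xi)=\{i\in I:|\langle\xi,v_i^\X\rangle|^2>1/m\}$. A subset $S$ of $J(\xi)$ with $2m$ elements would give $\|V_S^\ast\xi\|^2>2$, against (\ref{frame-eq}). So $|J(\xi)|<2m$. If no suitable $T$ existed, we could successively choose unit vectors $\xi_1,\ldots,\xi_m$ such that $\|x\xi_l\|>\Ks_\X(x)$ and $\xi_l\perp v_i^\X$ for all $i\in J(\xi_1)\cup\cdots\cup J(\xi_{l-1})$. The sets $J(\xi_l)$ would be disjoint, so that $\sum_l|\langle\xi_l,v_i^\X\rangle|^2\leq2$ for all $i$. The average $\mu$ of the projections onto the lines $\C\xi_l$ would then be flat, with $\tr(\mu x^\ast x)>\Ks_\X(x)^2$. This is impossible. The remaining assertions are immediate.

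\begin{claim}\label{coupling-claim}
If $d,d'\in\sa{\D}$ are contractions and $\kappa=\min\{\Ks(d),\Ks(d')\}$, then:
\begin{equation*}
\Cs(dd')\leq\Cs(d)+\Cs(d')+\frac{4}{r}+2\kappa+o(1)\text{.}
\end{equation*}
\end{claim}

Since $1[S]\approx P_S$ in both spaces, any contraction $z\in\D$ satisfies, for $k\leq(r+1)q$:
\begin{equation}\label{Ck-eq}
\Cs_k(z)=\max_{|S|\leq k}\|z_\A[S]-z_\B[S]\|+o(1)\leq2+o(1)\text{.}
\end{equation}
As $\Cs$ is invariant under taking adjoints, we may assume that $\kappa=\Ks(d)$. Write $d=(s,d_\A,d_\B)$. By Claim (\ref{tail-claim}), there is $T$ with $|T|\leq q$ and $\|(1-Q_T)(d_\X-s)\|\leq\kappa$ for both values of $\X$. Let $|S|\leq k\leq rq$ and $U=S\cup T$. Since $V_S^\ast(1-Q_U)=0$, we have:
\begin{equation*}
\|V_S^\ast d_\X(1-Q_U)\|=\|V_S^\ast(d_\X-s)(1-Q_U)\|\leq\kappa+o(1)\text{.}
\end{equation*}
Using $Q_U\approx V_UV_U^\ast$ and $V_S=V_UP_S$, we deduce that:
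\begin{equation*}
\left\|(d_\X d'_\X)[S]-P_S\,d_\X[U]\,d'_\X[U]\,P_S\right\|\leq\kappa+o(1)\text{.}
\end{equation*}
The operators $d_\X[U]$ and $d'_\X[U]$ have norm at most $1+o(1)$, so by (\ref{Ck-eq}):
\begin{equation*}
\left\|d_\A[U]d'_\A[U]-d_\B[U]d'_\B[U]\right\|\leq\Cs_{k+q}(d)+\Cs_{k+q}(d')+o(1)\text{.}
\end{equation*}
Therefore $\Cs_k(dd')\leq\Cs_{k+q}(d)+\Cs_{k+q}(d')+2\kappa+o(1)$. Average over $k=q,2q,\ldots,rq$. By (\ref{Ck-eq}), the shift of the index costs at most $2/r+o(1)$ for each of $d$ and $d'$, which proves the claim.

\begin{claim}
The Lip-norm $\Lip_\D$ is Leibniz.
\end{claim}

Let $d,d'\in\sa{\D}$ with $\|d\|=\Ns(d)=\|d'\|=\Ns(d')=1$. Let $z$ be $d\circ d'$ or $\{d,d'\}$, and let $\kappa=\min\{\Ks(d),\Ks(d')\}$, so that $\kappa\leq2$. We have $\Ns(z)\leq1=\Ns(d)+\Ns(d')-1$. Let $\eta=\eta(\delta/4)$ if $\kappa\geq\delta/4$, and $\eta=0$ otherwise. Lemma (\ref{slack-lem}) and Claim (\ref{coupling-claim}) apply to both $dd'$ and $d'd$. With (\ref{constants-eq}), they give:
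\begin{equation*}
\Lip_\D(z)-\Lip_\D(d)-\Lip_\D(d')\leq-1-R\eta+\frac{1}{4}+\frac{2\kappa}{\delta}+o(1)\text{.}
\end{equation*}
If $\kappa<\delta/4$, then $2\kappa/\delta<1/2$. Otherwise, $2\kappa/\delta\leq4/\delta\leq R\eta$. In both cases the right-hand side is negative for $p$ large, uniformly in $d$ and $d'$. Lemma (\ref{centered-lem}) proves the claim.

\medskip
\emph{We next check that $\D$ is close to both $\A$ and $\B$.}

\begin{claim}\label{reach-claim}
We have $\Haus{\X}(\pi_\X(\ball{\D}),\ball{\X})\leq2\delta+o(1)$.
\end{claim}

Clearly $\pi_\X(\ball{\D})\subseteq\ball{\X}$. Up to adding a scalar, an element of $\ball{\X}$ has the form $(0,x)$, and then $\|x\|\leq2$ and $\Ks_\X(x)\leq1/R\leq\delta$. Take $T$ as in Claim (\ref{tail-claim}). For both values of $\Y$, set:
\begin{equation*}
W_\Y=V_T^\X(V_T^\Y)^\ast:\Hilbert_\Y\to\Hilbert_\X\quad\text{and}\quad d_\Y=W_\Y^\ast xW_\Y\text{,}
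\end{equation*}
and let $d=(0,d_\A,d_\B)$. We estimate the three terms of $\Lip_\D(d)$ by means of (\ref{frame-eq}).

First, $\|W_\Y\|\leq1+o(1)$ and $0\in\spec(0,x)$, so $\Ns(d)\leq\Ns(0,x)+o(1)$. Second, $d_\Y[S]\approx P_S\,x[T]\,P_S$ for both values of $\Y$, so $\Cs(d)=o(1)$. Third, $W_\Y^\ast v_i^\X$ is within $o(1)$ of $v_i^\Y$ if $i\in T$, and of $0$ if $i\notin T$. So if $\mu$ is flat on $\Hilbert_\Y$, then $W_\Y\mu W_\Y^\ast$ is $1+o(1)$ times a flat operator on $\Hilbert_\X$. Since:
\begin{equation*}
\tr(\mu d_\Y^2)\leq\|W_\Y\|^2\tr(W_\Y\mu W_\Y^\ast x^2)\text{,}
\end{equation*}
we get $\Ks(d)\leq\Ks_\X(x)+o(1)$.

Thus $\Lip_\D(d)\leq1+o(1)$. Moreover $d_\X\approx Q_TxQ_T$, so $\|d_\X-x\|\leq2\delta+o(1)$. Dividing $d$ by $\max\{1,\Lip_\D(d)\}$ proves the claim.

\begin{claim}\label{gap-claim}
We have $\gap(\pi_\X)\leq5\delta+o(1)$.
\end{claim}

For a self-adjoint operator $x$, let $\topsp(x)=\max(\{0\}\cup\spec(x))$. This function is $1$-Lipschitz for the norm. By Lemma (\ref{gap-lem}), it suffices to bound $|\topsp(d_\A)-\topsp(d_\B)|$ when $d=(0,d_\A,d_\B)\in\ball{\D}$. Such an element satisfies $\|d\|\leq2$, $\Ks(d)\leq\delta$ and $\Cs_q(d)\leq\Cs(d)\leq\delta$.

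By Claim (\ref{tail-claim}), there is $T$ with $|T|\leq q$ and $\|d_\Y-Q_Td_\Y Q_T\|\leq2\delta$ for both values of $\Y$. By (\ref{frame-eq}) and the polar decomposition, $V_T$ is within $o(1)$ of a partial isometry with initial projection $P_T$ and final projection $Q_T$. Hence $|\topsp(d_\Y)-\topsp(d_\Y[T])|\leq2\delta+o(1)$. Since $\|d_\A[T]-d_\B[T]\|\leq\delta$, the claim follows.

By Lemma (\ref{quotient-lem}) and Claims (\ref{reach-claim}) and (\ref{gap-claim}), we have $\beta(\D,\X)\leq6\delta=\varepsilon$ for $p$ large.

\medskip
\emph{It remains to show that no short bridge joins $\A$ to $\B$.}

\begin{claim}
Every bridge from $\A$ to $\B$ has length at least $\frac{1}{2}$.
\end{claim}

Let $E_{ij}$ be the matrix units of $B(\Hilbert_\B)$, viewed in $\B$, and let $0\in I$ be the zero polynomial. For $i\neq0$, let $y_i=E_{i0}+E_{0i}$, so that $y_i^2=E_{00}+E_{ii}$. Since $m\geq64R^2$:
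\begin{equation*}
\Lip_\B(E_{00})\leq\frac{1}{2}+R\sqrt{\frac{2}{m}}\leq\frac{3}{4}\quad\text{and}\quad\Lip_\B(y_i)\leq1+R\sqrt{\frac{4}{m}}\leq\frac{5}{4}\text{.}
\end{equation*}
Suppose that a bridge with pivot $\omega$ has length less than $\frac{1}{2}$. Some $\psi\in\StateSpace_1(\omega)$ then restricts to a state of $\B$ within $\frac{1}{2}$ of the vector state of $v_0^\B$, and so $\psi(E_{00})\geq\frac{5}{8}$. For each $i\neq0$, there is also $a_i\in\sa{\A}$ with $\|a_i\omega-\omega y_i\|\leq\frac{5}{8}$.

Work in the GNS representation of $\psi$, with cyclic vector $\xi$. As $\omega^\ast\xi=\xi$, taking adjoints gives $\|\omega^\ast a_i\xi-y_i\xi\|\leq\frac{5}{8}$. So every $y_i\xi$ lies within $\frac{5}{8}$ of the subspace $F=\omega^\ast\A\xi$, whose dimension is at most $p^4+1$. Let $P_F$ be the projection onto $F$. The vectors $E_{i0}\xi$ are pairwise orthogonal, with squared norm $\psi(E_{00})\in[\frac{5}{8},1]$, and $\|E_{0i}\xi\|^2=\psi(E_{ii})$. Therefore:
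\begin{equation*}
\sum_{i\neq0}\left(\|P_FE_{i0}\xi\|^2+\|E_{0i}\xi\|^2\right)\leq p^4+2\text{.}
\end{equation*}
The sum has $p^5-1$ terms, so one of them is $o(1)$. For that index, the distance from $y_i\xi=E_{i0}\xi+E_{0i}\xi$ to $F$ is at least $\sqrt{5/8}-o(1)$, which exceeds $\frac{5}{8}$ for $p$ large. This contradiction proves the claim, and the theorem.
\end{proof}

\section{Distance Zero}

In this last section, Lip-norms are not assumed to be Leibniz.

\begin{theorem}\label{zero-thm}
Two {\qcms s} $\A$ and $\B$ satisfy $\beta(\A,\B)=0$ if and only if there is a *-isomorphism $h:\A\to\B$ with $\Lip_\B\circ h=\Lip_\A$.
\end{theorem}

\begin{proof}
Such an isomorphism gives a bridge of length zero with pivot $1$. Conversely, take bridges with pivots $\omega_n$ and lengths less than $\varepsilon_n$, where $\varepsilon_n\to0$. Fix a free ultrafilter $\mathcal{U}$ on $\N$. Let $\mathscr{R}$ be the set of norm limits along $\mathcal{U}$ of bounded sequences $(a_n,b_n)\in\ball{\A}\times\ball{\B}$ with $\|a_n\omega_n-\omega_nb_n\|\leq\varepsilon_n$.

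Given $a\in\ball{\A}$, there are $b_n\in\ball{\B}$ with $\|a\omega_n-\omega_nb_n\|\leq\varepsilon_n$. They are bounded, by (\ref{level-eq}) and because $\B$ has finite diameter. So they converge along $\mathcal{U}$ in $\ball{\B}$. By symmetry, $\mathscr{R}$ projects onto both $\ball{\A}$ and $\ball{\B}$.

Take finitely many pairs in $\mathscr{R}$. Denote the tuples of their first and second entries by $\mathbf{a}$ and $\mathbf{b}$, and the approximating tuples by $\mathbf{a}_n$ and $\mathbf{b}_n$. For any noncommutative polynomial $P$, Equation (\ref{product-eq}) gives:
\begin{equation*}
\|P(\mathbf{a}_n)\omega_n-\omega_nP(\mathbf{b}_n)\|=O(\varepsilon_n)\text{.}
\end{equation*}
No bound on $\|\omega_n\|$ is needed here. Let $\varphi\in\StateSpace(\A)$. As the heights tend to zero, there are $\psi_n\in\StateSpace_1(\omega_n)$ such that $\psi_n|_\A$ converges to $\varphi$ for $\Kantorovich{\A}$, hence in the weak* topology. By (\ref{level-eq}):
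\begin{equation*}
|\varphi(P(\mathbf{a}))|=\lim_{\mathcal{U}}|\psi_n(P(\mathbf{a}_n))|=\lim_{\mathcal{U}}|\psi_n(P(\mathbf{b}_n))|\leq\|P(\mathbf{b})\|\text{.}
\end{equation*}
Applying this to $P^\ast P$ yields $\|P(\mathbf{a})\|\leq\|P(\mathbf{b})\|$, and equality holds by symmetry. So $P(\mathbf{a})\mapsto P(\mathbf{b})$ is a well-defined isometric *-isomorphism between the dense *-subalgebras generated by $\ball{\A}$ and $\ball{\B}$. Its extension $h:\A\to\B$ maps $\ball{\A}$ onto $\ball{\B}$, which means that $\Lip_\B\circ h=\Lip_\A$.
\end{proof}

For Leibniz spaces, Theorem (\ref{single-thm}) applied to constant sequences shows that $\propinquity(\A,\B)=0$ implies $\beta(\A,\B)=0$. We thus recover \cite[Theorem 5.13]{L13}.

Our last result shows that some condition on the intermediate spaces of a trek is indispensable. Recall that Rieffel's distance $\dist_q(\A,\B)$ \cite{Rieffel00} is defined like $\prox(\A,\B)$, except that the Lip-norms on $\A\oplus\B$ need be neither Leibniz nor lower semicontinuous. It satisfies the triangle inequality.

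\begin{theorem}\label{collapse-thm}
Let $\mathcal{Q}$ be the class of all {\qcms s}. For all $\A,\B\in\mathcal{Q}$:
\begin{equation*}
\tfrac{1}{2}\dist_q(\A,\B)\leq\propinquity_{\mathcal{Q}}(\A,\B)\leq2\dist_q(\A,\B)\text{,}
\end{equation*}
and the upper bound holds already for treks of two bridges. In particular, $\propinquity_{\mathcal{Q}}$ vanishes between some spaces whose C*-algebras are not *-isomorphic.
\end{theorem}

\begin{proof}
Lemma (\ref{trek-lem}) with $n=1$ gives $\dist_q\leq2\beta$, and the lower bound follows from the triangle inequality for $\dist_q$.

Conversely, take a Lip-norm on $\D=\A\oplus\B$ whose quotients are $\Lip_\A$ and $\Lip_\B$, and let $\chi$ be the resulting Hausdorff distance between $\StateSpace(\A)$ and $\StateSpace(\B)$. Replacing its unit ball by the norm closure does not change $\Kantorovich{\D}$, and makes $\D$ a member of $\mathcal{Q}$. The coordinate maps $\pi$ and $\rho$ send this ball onto dense subsets of $\ball{\A}$ and $\ball{\B}$, and by convexity their gaps are at most $\chi$. By Lemma (\ref{quotient-lem}), the trek $(\gamma_\pi^{-1},\gamma_\rho)$ has length at most $2\chi$.

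Finally, $\dist_q$ depends only on the order-unit space $\sa{\A}$ and the Lip-norm, so it vanishes between $\A$ and its opposite algebra. There are separable unital C*-algebras which are not isomorphic to their opposites \cite{Phillips04}, and every separable unital C*-algebra carries a Lip-norm \cite[Proposition 1.1]{Rieffel02}, which can be made lower semicontinuous as above.
\end{proof}

\end{document}
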